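\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\CP{{\bf CP}}
\def\Sg{{\Sigma}}
\def\lm{{\lambda}}
\def\ep{{\epsilon}}
\def\ol#1{\overline{#1}}
\def\hb{\vrule height0.18cm width0.14cm $\,$}

\numberwithin{equation}{section}
\title{An elementary proof of the stability theorem for closed\\
characteristics on pinched hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
{\it W. Wang proved that an $(r,R)$-pinched compact convex hypersurface in
$\R^{2n}$ with $\frac{R}{r}<\sqrt{\frac{3}{2}}$ has two strictly elliptic and
$2[\frac{n+2}{4}]$ non-hyperbolic closed characteristics. We give a short
self-contained proof, in which these orbits are critical points of one function
on $\CP^{n-1}$. No iterated orbits and no Maslov-type index are used. The proof
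gives $2[\frac{n}{2}]$ non-hyperbolic closed characteristics.}
\end{abstract}

{\bf Running title}: Closed characteristics on pinched hypersurfaces

\section{Introduction and main results}

Throughout this article $n\ge2$, and $\Sg$ is the $C^3$ boundary of a compact
strictly convex set in $\R^{2n}$ having the origin in its interior. Write
$N_\Sg(x)$ for the outward normal at $x\in\Sg$, scaled so that
$N_\Sg(x)\cdot x=1$. A {\it closed characteristic} is a pair $(\tau,x)$, with
$\tau>0$ and $x:\R\to\Sg$, such that
\begin{equation}
\dot x=JN_\Sg(x),\qquad x(\tau)=x(0),\qquad\mbox{where }
J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}. \label{1.1}
\end{equation}
We call it {\it prime} when $\tau$ is the least period of $x$. Closed
characteristics with different images are called {\it geometrically distinct}.

Let $j$ be the positively $1$-homogeneous function equal to $1$ on $\Sg$, and
put $H=\frac12j^2$. Since $H'=N_\Sg$ on $\Sg$, the equation in (\ref{1.1}) is
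$\dot x=JH'(x)$. The {\it monodromy matrix} $M\in{\rm Sp}(2n)$ of a prime closed
characteristic $(\tau,x)$ is the value at time $\tau$ of the fundamental
solution of
\begin{equation}
\dot w=JH''(x(t))w. \label{1.2}
\end{equation}
Its eigenvalues are the {\it Floquet multipliers}. A multiplier is
{\it Krein-definite} if it lies on the unit circle and the Hermitian form of
$\sqrt{-1}J$ is definite on its generalized eigenspace in $\C^{2n}$. We call
$(\tau,x)$ {\it strictly elliptic} if every multiplier other than $1$ is
Krein-definite. We call it {\it hyperbolic} if $1$ has algebraic multiplicity
two and no other multiplier lies on the unit circle. Replacing $H$ by $j^\alpha$
with any $\alpha>1$ leads to the same notions (Proposition 1.6.13 of
\cite{Eke2}).

Following Definition 5.1.7 of \cite{Eke2}, for $0<r\le R$ we say that $\Sg$ is
{\it $(r,R)$-pinched} if
\begin{equation}
R^{-2}|v|^2\le H''(x)v\cdot v\le r^{-2}|v|^2,\qquad
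\forall x\in\Sg,\ v\in\R^{2n}. \label{1.3}
\end{equation}
By homogeneity, (\ref{1.3}) then holds at every $x\ne0$.

For $\frac Rr<\sqrt2$, Ekeland and Lasry \cite{EkL} found $n$ closed
characteristics in 1980, and Ekeland \cite{Eke1} found a strictly elliptic one
in 1986. In 1992, Dell'Antonio, D'Onofrio and Ekeland \cite{DDE} obtained an
elliptic closed characteristic when $\Sg=-\Sg$. When the total number of closed
characteristics is finite, Long and Zhu \cite{LoZ} obtained an elliptic one in
2002, and Hu and Ou \cite{HuO} later obtained two; see \cite{LiO} and \cite{DuQ}
for recent work under this hypothesis. In 2008, Wang \cite{Wan} proved the two
theorems below, the second one with the bound $2[\frac{n+2}{4}]$. Further
stability results under pinching conditions are due to H. Liu \cite{Liu} and to
H. Liu and G. Zhu \cite{LiZ}.

The purpose of this article is to prove Wang's theorems by elementary means.

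{\bf Theorem 1.1.} {\it If $\Sg$ is $(r,R)$-pinched and
$\frac Rr<\sqrt{\frac32}$, then there exist two geometrically distinct strictly
elliptic closed characteristics on $\Sg$.}

{\bf Theorem 1.2.} {\it Under the same hypothesis, the number of geometrically
distinct non-hyperbolic closed characteristics on $\Sg$ is at least
$2[\frac n2]$, and hence at least $2[\frac{n+2}{4}]$.}

The proof in \cite{Wan} is modelled on the work \cite{BTZ} on closed geodesics.
It uses the Ekeland--Lasry theorem, Morse index estimates for the
Fadell--Rabinowitz minimax values of the dual action, and Long's theory
\cite{Lon} of normal forms, splitting numbers and Bott-type formulae, applied to
second iterates. We need none of these. In \S2 the contraction principle
produces a function $F$ on $\CP^{n-1}$ whose critical points are closed
characteristics. In \S3 we show that the Hessian of $F$ has the index and
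co-index of the quadratic form $v\mapsto-Jv\cdot Mv$. It follows that the
minimum and the maximum of $F$ are strictly elliptic, and that a hyperbolic
orbit has Morse index $n-1$. In \S4 we count the other critical points. The
only topology required is the cohomology ring of $\CP^{n-1}$ and the attachment
of a cell at a non-degenerate critical point.

Several ingredients are classical. The reduction in \S2 is of the kind used by
Amann and Zehnder \cite{AmZ}, and the idea of finding periodic orbits as
critical points on a projective space goes back to the local results of
Weinstein \cite{Wei} and Moser \cite{Mos}. The form $Jv\cdot Mv$ is Poincar\'e's
generating function of $M$, up to a linear change of variables and a constant
factor. Relations between the Morse indices of such functions and the linearized
flow are known in much greater generality, cf. \cite{CoZ} and \cite{Vit}. The
role of the anti-periodic problem in \S3 is the one it has in Krein's central
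zone of stability \cite{Kre}. Lemma 4.1 is a variant of the
Lusternik--Schnirelmann argument. What we add is the observation that the
pinching makes the reduction to $\CP^{n-1}$ global and smooth, and the
interpolation in Lemma 3.1, which replaces the index theory.

We write $[a]$ for the integer part of $a$, and $|\cdot|$ for the Euclidean norm
of a vector or the operator norm of a matrix. On $L^2=L^2([0,2\pi],\R^{2n})$ we
use
$$\ol f=\frac1{2\pi}\int_0^{2\pi}f\,dt,\qquad
\langle f,h\rangle=\frac1{2\pi}\int_0^{2\pi}f\cdot h\,dt,\qquad
\|f\|^2=\langle f,f\rangle,$$
and vectors in $\R^{2n}$ are identified with constant functions. We regard
$\CP^{n-1}$ as the quotient of $\R^{2n}\setminus\{0\}$ by the maps
$z\mapsto\rho e^{\theta J}z$, where $\rho>0$ and $\theta\in\R$. The
{\it inertia} of a quadratic form is the triple of the numbers of its negative,
zero and positive eigenvalues. Cohomology has coefficients in $\Q$. From now on,
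(\ref{1.3}) holds and $R^2<\frac32r^2$.

\section{Reduction to a function on $\CP^{n-1}$}

In this section we construct the function $F$.

For $f\in L^2$, define $G_0f$ and $G_1f$ by
\begin{align*}
w=G_0f&:\qquad \dot w=Jf,\qquad w(0)+w(2\pi)=0,\\
w=G_1f&:\qquad \dot w=J(f-\ol f),\qquad \ol w=0.
\end{align*}
Note that $G_1f$ takes the same value at $0$ and $2\pi$. The space $L^2$ is the
orthogonal sum of the spaces $E_k=\{e^{ktJ}c\,|\,c\in\R^{2n}\}$ over
$k\in\frac12+\Z$, and $G_0=\frac1k$ on each of them. It is also the orthogonal
sum of the $E_k$ over $k\in\Z$, where $G_1=\frac1k$ for $k\ne0$ and $G_1=0$ for
$k=0$. Thus both operators are self-adjoint, and
\begin{equation}
\|G_0\|=2,\qquad\|G_1\|=1,\qquad
\max_t|G_1f(t)|\le\frac{\pi}{\sqrt3}\,\|f-\ol f\|. \label{2.1}
\end{equation}
The last bound is the Cauchy--Schwarz inequality with
$\sum_{k\ne0}k^{-2}=\frac{\pi^2}3$.

Let $\lm$ range over the interval $\Lambda=(\frac12R^2,\frac32r^2)$, which
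contains $[r^2,R^2]$. Put
$$K(t,y)=\lm H(e^{tJ}y)-\tfrac12|y|^2,$$
with primes denoting derivatives in $y$. The substitution $x=e^{tJ}y$ turns
$\dot x=\lm JH'(x)$ into $\dot y=JK'(t,y)$. By (\ref{1.3}), for $y\ne0$ the
eigenvalues of $K''(t,y)$ lie in the interval
\begin{equation}
[\lm R^{-2}-1,\ \lm r^{-2}-1]\subset(-\tfrac12,\tfrac12), \label{2.2}
\end{equation}
whose length is at most $\frac32(1-\frac{r^2}{R^2})<\frac12$. In particular
$K'(t,\cdot)$ is $\frac12$-Lipschitz on $\R^{2n}$. By homogeneity,
$K'(t,y)=K''(t,y)y$ for $y\ne0$.

{\bf Lemma 2.1.} {\it For $\lm\in\Lambda$ and $z\in\R^{2n}\setminus\{0\}$, the
equation
\begin{equation}
y=z+G_1K'(\cdot,y) \label{2.3}
\end{equation}
has exactly one solution $y=y_{\lm,z}\in L^2$. It is a $2\pi$-periodic $C^1$
curve which avoids the origin, and $(\lm,z)\mapsto y_{\lm,z}$ is a $C^2$ map
into the space of $C^1$ loops.}

{\bf Proof.} The right side of (\ref{2.3}) is a contraction of $L^2$, so there
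is a unique solution $y$. With $f=K'(\cdot,y)$, it is a loop satisfying
\begin{equation}
\ol y=z,\qquad \dot y=J(f-\ol f). \label{2.4}
\end{equation}
Put $b=\|f-\ol f\|$, so that $\|y-z\|\le b$. If $a$ is the midpoint of the
interval (\ref{2.2}), then $|K'(t,z)-az|\le\frac14|z|$. Since $\ol f$ is the
constant nearest to $f$,
$$b\le\|f-az\|\le\|K'(\cdot,y)-K'(\cdot,z)\|+\|K'(\cdot,z)-az\|
\le\tfrac12b+\tfrac14|z|.$$
Hence $b\le\frac12|z|$, and (\ref{2.1}) gives
$|y(t)-z|\le\frac{\pi}{\sqrt{12}}|z|<|z|$. So $y$ avoids the origin.

On the open set of such curves in $C^0([0,2\pi],\R^{2n})$, the map
$y\mapsto y-z-G_1K'(\cdot,y)$ is $C^2$, jointly with $(\lm,z)$. Its derivative
in $y$ is $I-G_1A$, where
\begin{equation}
A(t)=K''(t,y(t)),\qquad |A(t)|<\tfrac12. \label{2.5}
\end{equation}
This operator is invertible on $L^2$, and hence on $C^0$, because $G_1$ maps
$L^2$ into $C^0$. The implicit function theorem and (\ref{2.4}) complete the
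proof.\hfill\hb

Let $g$ be the action of $y=y_{\lm,z}$, that is,
$$g(\lm,z)=\frac1{2\pi}\int_0^{2\pi}
\left(K(t,y)+\tfrac12J\dot y\cdot y\right)dt.$$
By uniqueness,
$y_{\lm,\rho e^{\theta J}z}(t)=\rho e^{\theta J}y_{\lm,z}(t+\theta)$, and
therefore
\begin{equation}
g(\lm,\rho e^{\theta J}z)=\rho^2g(\lm,z). \label{2.6}
\end{equation}
A variation $\eta$ of the loop $y$ changes the action to first order by
$\langle f+J\dot y,\eta\rangle$, which equals $\ol f\cdot\ol\eta$ by
(\ref{2.4}). As $\ol y=z$, we obtain
\begin{equation}
\partial_zg=\ol f=\ol{K'(\cdot,y)},\qquad
\partial_\lm g=\frac1{2\pi}\int_0^{2\pi}H(e^{tJ}y)\,dt>0. \label{2.7}
\end{equation}
In particular $g$ is $C^3$. By (\ref{2.3}), the derivative of $y$ with respect
to $z$ in the direction $\zeta$ is $(I-G_1A)^{-1}\zeta$. Hence
\begin{equation}
\partial_z^2g(\zeta,\zeta)=\langle A(I-G_1A)^{-1}\zeta,\zeta\rangle. \label{2.8}
\end{equation}

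If $\lm>R^2$, then $0<A(t)<\frac12I$, so the operator
$A(I-G_1A)^{-1}=(A^{-1}-G_1)^{-1}$ is positive definite. If $\lm<r^2$, then
$-\frac12I<A(t)<0$, and this operator is negative definite. Euler's identity
$2g=\partial_z^2g(z,z)$ shows that $g>0$ in the first case and $g<0$ in the
second. Since $\partial_\lm g>0$, there is a unique $F(z)\in[r^2,R^2]$ with
\begin{equation}
g(F(z),z)=0. \label{2.9}
\end{equation}
By the implicit function theorem and (\ref{2.6}), $F$ is a $C^3$ function on
$\CP^{n-1}$.

{\bf Proposition 2.2.} {\it Every critical point $p$ of $F$ on $\CP^{n-1}$
determines a prime closed characteristic, and different critical points
determine geometrically distinct ones. For a suitable representative $z$ of $p$,
its monodromy matrix is the time-$2\pi$ map of $\dot\eta=JA(t)\eta$, where $A$
is given by (\ref{2.5}) with $\lm=F(z)$ and $y=y_{\lm,z}$.}

{\bf Proof.} Let $z$ represent $p$. Differentiating (\ref{2.9}) gives
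$\ol f=\partial_zg=0$. By (\ref{2.4}), $x=e^{tJ}y$ is then a non-zero
$2\pi$-periodic solution of $\dot x=\lm JH'(x)$. Rescale $z$ so that $x$ lies on
$\Sg$. Then $(2\pi\lm,\,x(\cdot/\lm))$ is a closed characteristic, and
\begin{equation}
z=\frac1{2\pi}\int_0^{2\pi}e^{-tJ}x(t)\,dt. \label{2.10}
\end{equation}
If $x$ had period $2\pi/l$ for an integer $l\ge2$, this integral would vanish.
So the closed characteristic is prime. Its image therefore determines $\lm$, and
determines $x$ up to a time shift. By (\ref{2.10}) it determines $p$. Finally,
$w=e^{tJ}\eta$ turns $\dot w=\lm JH''(x)w$ into $\dot\eta=JA\eta$, and
$e^{2\pi J}=I$.\hfill\hb

\section{Morse indices and Floquet multipliers}

In this section we read the Hessian of $F$ from the monodromy matrix. The idea
is to deform $G_1$ into $G_0$ in (\ref{2.8}).

{\bf Lemma 3.1.} {\it Let $A(t)$, $0\le t\le2\pi$, be a continuous path of
symmetric matrices with $|A(t)|<\frac12$, and let $M$ be the time-$2\pi$ map of
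$\dot\eta=JA\eta$. Then $M+I$ is invertible, and the quadratic forms
$$\langle A(I-G_1A)^{-1}\zeta,\zeta\rangle\qquad\mbox{and}\qquad
q(v)=Jv\cdot Mv$$
on $\R^{2n}$ have the same inertia.}

{\bf Proof.} For $0\le s\le1$ put $G_s=(1-s)G_0+sG_1$. By (\ref{2.1}) we have
$\|G_sA\|<1$. So for every $\zeta\in\R^{2n}$ we may define
$$\eta=(I-G_sA)^{-1}\zeta,\qquad S_s\zeta=\ol{A\eta}.$$
The operator $A(I-G_sA)^{-1}=A+AG_sA+\cdots$ is self-adjoint. Hence $S_s$ is a
continuous path of symmetric matrices, and $S_1$ is the matrix of the first form
in the statement.

If $\ol f=0$, then $G_sf$ is a periodic primitive of $Jf$ for every $s$. Thus
$S_s\zeta=0$ implies that $\eta=\zeta+G_sA\eta$ is a $2\pi$-periodic solution of
$\dot\eta=JA\eta$. Conversely, a $2\pi$-periodic solution $\eta$ has
$\ol{A\eta}=0$, so $\zeta=\eta-G_sA\eta$ is constant and lies in $\ker S_s$.
Therefore $\dim\ker S_s=\dim\ker(M-I)$ for all $s$. Since the nullity of $S_s$
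is constant, so is its inertia.

For $s=0$ and any $\zeta$, we have $\dot\eta=JA\eta$ and
$\eta(0)+\eta(2\pi)=2\zeta$. So $v=\eta(0)$ satisfies $(M+I)v=2\zeta$. Thus
$M+I$ is onto, hence invertible, and
$$2\pi S_0\zeta\cdot\zeta=\int_0^{2\pi}(-J\dot\eta)\cdot\zeta\,dt
=-\tfrac12J(Mv-v)\cdot(Mv+v)=q(v).$$
This proves the lemma.\hfill\hb

{\bf Proposition 3.2.} {\it Let $p$ be a critical point of $F$ on $\CP^{n-1}$.

(i) If the Hessian of $F$ at $p$ is semi-definite, then the closed
characteristic determined by $p$ is strictly elliptic.

(ii) If this closed characteristic is hyperbolic, then $p$ is non-degenerate and
has Morse index $n-1$.}

{\bf Proof.} Let $z$ be as in Proposition 2.2, and let $M$ be the monodromy
matrix. Differentiating (\ref{2.9}) twice, we see that the lift of $F$ to
$\R^{2n}\setminus\{0\}$ has Hessian $-\partial_z^2g/\partial_\lm g$ at $z$. By
(\ref{2.8}) and Lemma 3.1, $-1$ is not an eigenvalue of $M$, and
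\begin{equation}
\mbox{$-q$ has the inertia of the Hessian of $F$ at $p$, with two zeros added.}
\label{3.1}
\end{equation}
The two zeros come from the fibre directions $z$ and $Jz$. Since $M$ is
symplectic, $q(Mv)=q(v)$, and the symmetric matrix of $q$ is
$$B=\tfrac12(M^TJ-JM)=\tfrac12J(M^{-1}-M).$$
In particular $\ker B=\ker(M^2-I)=\ker(M-I)$.

(i) Let $\mu\ne1$ be an eigenvalue of $M$, with generalized eigenspace
$V\subset\C^{2n}$. By (\ref{3.1}) the Hermitian form of $B$ is semi-definite, so
it vanishes only on $\ker B$. As $V\cap\ker B=0$, it is definite on $V$. Thus
$M|_V$ is unitary for an inner product, which forces $|\mu|=1$ and
$M|_V=\mu I$. Hence
$$Bv=-({\rm Im}\,\mu)\sqrt{-1}Jv,\qquad\forall v\in V.$$
So the Hermitian form of $\sqrt{-1}J$ is definite on $V$.

(ii) We have $\R^{2n}=V_1\oplus V_s\oplus V_u$, where the summands belong to the
eigenvalue $1$ and to the eigenvalues inside and outside the unit circle. Their
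dimensions are $2$, $n-1$ and $n-1$. By (\ref{3.1}), the subspace
$\ker B\subset V_1$ has dimension at least two, so it equals $V_1$. Thus $q$ is
non-degenerate on $V_s\oplus V_u$. For $v\in V_s$ we have $q(v)=q(M^kv)\to0$ as
$k\to\infty$, so $q$ vanishes on $V_s$. A non-degenerate form on $\R^{2n-2}$
which vanishes on a subspace of dimension $n-1$ has $n-1$ eigenvalues of each
sign. Now (ii) follows from (\ref{3.1}).\hfill\hb

\section{Proofs of the main theorems}

It remains to count critical points.

{\bf Lemma 4.1.} {\it Every $C^3$ function $F$ on $\CP^m$, $m\ge1$, has at least
$2[\frac{m+1}2]$ critical points which are degenerate or have Morse index
different from $m$.}

{\bf Proof.} Non-degenerate critical points are isolated, so there are at most
countably many of them. We may therefore assume that the whole critical set is
at most countable. It then misses some hyperplane, so it lies in an open set
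$U\cong\C^m$. Let $h$ be the time-one map of the negative gradient flow of $F$.
By compactness, there is $\delta>0$ such that $F\circ h<F-2\delta$ outside $U$.

Put $X^c=\{F\le c\}$, let $u$ generate $H^2(\CP^m)$, and define
$$c_k=\inf\{c\in\R\;|\;u^k\ne0\mbox{ on }X^c\},\qquad 0\le k\le m.$$
The set $X^{c_k+\delta}$ is covered by $U$ and the open set
$W=\{F\circ h<c_k-\delta\}$. The class $u$ vanishes on $U$. The class $u^k$
vanishes on $W$, because $h$ is homotopic to the identity and maps $W$ into
$X^{c_k-\delta}$. So $u^{k+1}$ vanishes on $U\cup W$, and we obtain
$$c_0<c_1<\cdots<c_m.$$

Let $2k\ne m$, and suppose that all critical points at the level $c_k$, if there
are any, are non-degenerate of index $m$. For small $\ep>0$, Morse theory shows
that $X^{c_k+\ep}$ is obtained from $X^{c_k-\ep}$, up to homotopy, by attaching
finitely many $m$-cells (cf. \S3 of \cite{Mil}, or Chapter 8 of \cite{MaW}).
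Hence the restriction map $H^{2k}(X^{c_k+\ep})\to H^{2k}(X^{c_k-\ep})$ is
injective. But $u^k$ is non-zero on the first set and zero on the second, a
contradiction.

Thus each level $c_k$ with $2k\ne m$ contains a critical point of the required
kind. There are $2[\frac{m+1}2]$ such levels.\hfill\hb

{\bf Proof of Theorem 1.1.} Since $n\ge2$, we can choose two different points of
$\CP^{n-1}$ at which the function $F$ of \S2 attains its minimum and its maximum
respectively. (If $F$ is constant, any two points will do.) By Proposition 2.2
they determine geometrically distinct closed characteristics. The Hessian of $F$
is semi-definite at both points, so both closed characteristics are strictly
elliptic by (i) of Proposition 3.2.\hfill\hb

{\bf Proof of Theorem 1.2.} Lemma 4.1 with $m=n-1$ gives $2[\frac n2]$ critical
points of $F$ which are degenerate or have index different from $n-1$. The
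corresponding closed characteristics are geometrically distinct by Proposition
2.2, and non-hyperbolic by (ii) of Proposition 3.2. Finally,
$\frac n2\ge\frac{n+2}4$ for $n\ge2$.\hfill\hb

\end{document}
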